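\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Pm}{\mathrm{Prim}}
\newcommand{\Gl}{\mathrm{Glimm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\Op}{\mathbb{O}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\mset}{\emptyset}

\begin{document}
\title{$C^*$-algebras Forced by Their Primitive Ideal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05}
\keywords{Primitive ideal space, Glimm space, nuclear $C^*$-algebra, exact $C^*$-algebra}

\begin{abstract}
We prove that every $C^*$-algebra embeds in a $C^*$-algebra $A$ which is a subquotient of every $C^*$-algebra having the same primitive ideal space as $A$. In particular, there is a primitive ideal space, of weight $\aleph_2$, that belongs to no nuclear or even exact $C^*$-algebra.
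\end{abstract}
\maketitle

\section{Introduction and Preliminaries} \label{S:I}

Let $A$ be a $C^*$-algebra, let $\Pm(A)$ be its primitive ideal space, and let $\phi_A:\Pm(A)\to\Gl(A)$ be the complete regularization map. By the Dauns--Hofmann theorem, the bounded continuous functions on $\Gl(A)$ act as central multipliers on every $C^*$-algebra whose primitive ideal space is $\Pm(A)$. Thus the topology forces a certain commutative algebra to be present, and one may ask what else it can force. It can rule out commutativity, and it can rule out type I. The known realization theorems suggest that it can do little more.

Bratteli \cite{B} showed that all separable unital commutative $C^*$-algebras are centres of AF algebras. Lazar and Somerset \cite{LS} showed that the Glimm space of any separable $C^*$-algebra is already the Glimm space of an AF algebra. For the primitive ideal space itself, Bratteli and Elliott \cite{BE} realized by AF algebras all second countable sober spaces with a base of compact open sets. Harnisch and Kirchberg \cite{HK}, using a theorem of Kirchberg and R{\o}rdam \cite{KR}, identified the primitive ideal spaces of separable nuclear $C^*$-algebras: they are the sober spaces whose lattice of open sets embeds completely in that of a locally compact Polish space. Whether every second countable, locally compact, sober space arises from a separable nuclear $C^*$-algebra, or from a separable $C^*$-algebra at all, is one of the problems listed in \cite{STW}. To our knowledge there has been no example, of any cardinality, of a primitive ideal space that cannot be obtained from a nuclear algebra.

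The main purpose of this paper is to show that, once separability is dropped, the topology can force any prescribed $C^*$-algebra to be present. By a \emph{subquotient} we always mean a quotient of a $C^*$-subalgebra. We prove that every $C^*$-algebra embeds in a $C^*$-algebra $A$ that is a subquotient of every $C^*$-algebra with the same primitive ideal space (Theorem \ref{T:Main}). In particular there is a primitive ideal space of weight $\aleph_2$ each of whose realizations has \emph{all} separable $C^*$-algebras as subquotients, so that none of them is exact. This space is nearly Hausdorff: its complete regularization map is an open map onto a Cantor cube and is at most three-to-one. It follows that no exact $C^*$-algebra has the same primitive ideal space as the full $C^*$-algebra of the free group on $\aleph_2$ generators (Corollary \ref{C:Exact}). We do not settle the separable problem, but we do show that there is no functorial way of replacing separable $C^*$-algebras by nuclear ones with the same ideals (Proposition \ref{P:Functor}).

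Our spaces are built from systems of Boolean constraints. In Section \ref{S:Real} we show that such a space is realized by an arbitrary, a nuclear, or a postliminal $C^*$-algebra exactly when the system can be modelled by projections in an arbitrary, an exact, or a finite dimensional $C^*$-algebra, respectively. The condition of Harnisch and Kirchberg, with metrizability omitted, corresponds to commutative models (Theorem \ref{T:Eq}). Hence that condition fails for some subhomogeneous AF algebra. It also follows that the problem of recognizing primitive ideal spaces is undecidable.

The construction is of the kind that Gillibert and Wehrung \cite{GW} call a condensate. The use of free sets to obstruct the representation of large lattices goes back to Wehrung \cite{W1}; see \cite{RTW} for lattices that are not the ideal lattice of any ring, and \cite{W2} for an application to the nonstable $K$-theory of $C^*$-algebras of density $\aleph_3$. Our constraint systems are essentially the possibilistic models of Abramsky and Brandenburger \cite{AB}, and the Kochen--Specker theorem was used by Reyes \cite{R} to obstruct functorial spectra. The new step is Proposition \ref{P:Force}. It recovers, from the ideal lattice alone, projections that satisfy all the constraints exactly and simultaneously.

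Ideals are closed and two-sided. We write $\Id(D)$ for the lattice of ideals of $D$ and $\Op(X)$ for the lattice of open subsets of $X$. The density of a $C^*$-algebra is the least cardinality of a dense subset. A subquotient of a subquotient is again a subquotient. We shall say that a $C^*$-algebra $D$ \emph{lies over} a space $X$ if there is an injective map $\Psi:\Op(X)\to\Id(D)$ that preserves all suprema and infima, the empty ones included. This is the condition of \cite[Definition 1.1]{HK}. It holds if $\Pm(D)$ is homeomorphic to $X$, and more generally if $\Id(D)\cong\Op(X)$ or if $X$ is an open continuous image of $\Pm(D)$.

A \emph{constraint system} $\Sy$ consists of the following data. There is a non-empty set $V$ of variables. There is a family $\Delta$ of finite subsets of $V$, of bounded size, which contains the singletons and is closed under taking subsets. Finally, for each $c\in\Delta$ there is a non-empty set $R_c\subseteq\{0,1\}^c$, and $R_b=\{r|_b \mid r\in R_c\}$ whenever $b\subseteq c$. A \emph{model} of $\Sy$ in a unital $C^*$-algebra is a family of projections $\{e_v\}_{v\in V}$ such that, for every $c\in\Delta$, the $e_v$ with $v\in c$ commute, and the projection
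\[
 e_r:=\prod_{r(v)=1}e_v\prod_{r(v)=0}(1-e_v),\qquad r\in\{0,1\}^c,
\]
is non-zero if and only if $r\in R_c$. For $c=\mset$ this says that $1\neq0$.

It is convenient to put $R_c:=\{*\}$ for each subset $c$ of $V$ that is not in $\Delta$, and $e_*:=1$. For $b\subseteq c\subseteq V$, $r\in R_b$ and $r'\in R_c$, we write $r\leq r'$ if $r'=*$ or if $r'$ is a function extending $r$. This relation is transitive. Every member of $R_b$ lies below some member of $R_c$, and every member of $R_c$ lies above some member of $R_b$. In a model, $e_re_{r'}\neq0$ if and only if $r\leq r'$.

We now attach a space to $\Sy$. Fix an infinite cardinal $\kappa\geq|V|$ and put $\Omega:=V\times\kappa^{++}$. Let $Z$ be the set of all subsets of $\Omega$, topologized as the Cantor cube $\{0,1\}^{\Omega}$. For $z\in Z$ let $t(z)\subseteq V$ be the set of first coordinates of the members of $z$. Define
\[
 X=X_\kappa(\Sy):=\{(z,r)\mid z\in Z,\ r\in R_{t(z)}\},\qquad \phi:X\to Z,\quad \phi(z,r):=z.
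\]
For a finite set $F\subseteq\Omega$, a subset $s$ of $F$ and $r\in R_{t(s)}$, put
\begin{align*}
 U(F,s)&:=\{z\in Z\mid z\cap F=s\},\\
 U(F,s,r)&:=\{(z,r')\in X\mid z\in U(F,s),\ r\leq r'\}.
\end{align*}
Let $(z,r)\in X$. Since the members of $\Delta$ have bounded size, $R_{t(z\cap F)}=R_{t(z)}$ for all sufficiently large finite $F$. If such an $F$ contains $F_1$ and $(z,r)\in U(F_1,s_1,r_1)$, then
\[
 (z,r)\in U(F,z\cap F,r)\subseteq U(F_1,s_1,r_1).
\]
Hence the sets $U(F,s,r)$ are a base for a topology on $X$, and the sets $U(F,z\cap F,r)$ with $F$ large are a neighbourhood base at $(z,r)$.

We have $\phi(U(F,s,r))=U(F,s)$ and $\phi^{-1}(U(F,s))=\bigcup_rU(F,s,r)$, so $\phi$ is open and continuous. Its fibres are finite, closed and discrete, and an irreducible closed set lies in one fibre. Thus $X$ is a sober $T_1$-space of weight $\kappa^{++}$. The description of the neighbourhoods also shows that an open subset of $U(F,s,r)$ containing one fibre of $\phi|_{U(F,s,r)}$ contains all nearby fibres. Since $U(F,s)$ is compact, so is $U(F,s,r)$. Taking $F=\mset$ we see that $X$ is compact.

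We shall need two standard facts. The first is a special case of L\'az\'ar's free set theorem \cite{La}.

\begin{lem} \label{L:Free}
Let $\kappa$ be infinite and $\gamma<\kappa^{++}$. Suppose that $g(\xi)\subseteq\kappa^{++}$ and $|g(\xi)|\leq\kappa$ for each $\xi<\kappa^{++}$. Then there is a set $\Lambda\subseteq\kappa^{++}\setminus\gamma$ of cardinality $\kappa$ such that $\eta\notin g(\xi)$ for all distinct $\xi,\eta\in\Lambda$.
\end{lem}

\begin{proof}
If $\xi$ has cofinality $\kappa^+$ then $\sup(g(\xi)\cap\xi)<\xi$. By Fodor's lemma this supremum has a constant value $\delta$ on a stationary set. In that set choose an increasing sequence of length $\kappa$, starting above $\gamma$ and $\delta$, in which each term exceeds all the members of $g(\eta)$ for all earlier terms $\eta$. Let $\Lambda$ be the set of its terms.
\end{proof}

\begin{lem} \label{L:Simple}
Let $\kappa$ be infinite. A non-zero unital $C^*$-algebra of density at most $\kappa$ embeds unitally in a simple $C^*$-algebra of real rank zero and density at most $\kappa$.
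\end{lem}

\begin{proof}
Represent the algebra faithfully and unitally on an infinite dimensional Hilbert space $H$. If $a\neq0$ then $a\otimes1$ lies in no proper ideal of $B(H\otimes H)$. So the algebra embeds in the quotient of $B(H\otimes H)$ by a maximal ideal, which is simple and of real rank zero. The usual closing-off argument gives an intermediate subalgebra of density at most $\kappa$ with these two properties; see \cite[II.8.5]{Bl}, where the argument for $\kappa=\aleph_0$ applies to every $\kappa$.
\end{proof}

\section{Forced subquotients} \label{S:Forced}

In this section we prove the main result.

\begin{thm} \label{T:Main}
For each infinite cardinal $\kappa$ there is a compact sober $T_1$-space $X$ of weight $\kappa^{++}$, with a base of compact open sets, that has the following property. For every $C^*$-algebra $B$ of density at most $\kappa$ there is a unital $C^*$-algebra $A$ of real rank zero and density $\kappa^{++}$ such that:
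\begin{itemize}
 \item[(i)] $B$ embeds in $A$, and $\Pm(A)$ is homeomorphic to $X$;
 \item[(ii)] $\Gl(A)$ is a Cantor cube, and $\phi_A$ is open and at most three-to-one;
 \item[(iii)] $A$ is a subquotient of every $C^*$-algebra that lies over $X$, and in particular of every $C^*$-algebra whose primitive ideal space is homeomorphic to $X$.
\end{itemize}
\end{thm}

\begin{rems}
\begin{enumerate}
 \item The space $X$ does not depend on $B$. So an algebra lying over $X$ has every $C^*$-algebra of density at most $\kappa$ as a subquotient. Such an algebra is not assumed to have a unit, or any projections, and its density is unrestricted.
 \item A space with these properties can be neither Hausdorff nor second countable. In the first case it would be realized by a commutative algebra, and in the second by an AF algebra \cite{BE}.
\end{enumerate}
\end{rems}

The proof rests on three propositions. The first turns a model into a $C^*$-algebra, the second goes in the opposite direction, and the third provides a system all of whose models are large. In the first two, $\Sy$ is any constraint system, $\kappa\geq|V|$ is infinite, and $X=X_\kappa(\Sy)$.

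Let $\{e_v\}$ be a model of $\Sy$ in a unital $C^*$-algebra $E$. For $c\in\Delta$ let $E_c$ be the linear span of $\{e_r\mid r\in R_c\}$, and for the other subsets $c$ of $V$ let $E_c:=E$. Then $E_b\subseteq E_c$ whenever $b\subseteq c$. Put
\[
 A(E):=\{f\in C(Z,E)\mid f(z)\in E_{t(z)}\ \text{for all}\ z\in Z\}.
\]
For finite $F\subseteq\Omega$ this algebra contains
\[
 A_F:=\bigoplus_{s\subseteq F}\chi_{U(F,s)}\otimes E_{t(s)}.
\]

\begin{prop} \label{P:Build}
The directed union of the algebras $A_F$ is dense in $A(E)$. The irreducible representations of $A(E)$ are the compositions of the evaluation at a point $z$ with an irreducible representation of $E_{t(z)}$.

If $E$ is simple then $\Pm(A(E))$ is homeomorphic to $X$. If moreover $V\notin\Delta$, then $E$ embeds in $A(E)$ and the complete regularization map of $A(E)$ is $\phi:X\to Z$.
\end{prop}

\begin{proof}
For $f\in A(E)$ the function $z\mapsto f(z\cap F)$ belongs to $A_F$. These functions converge uniformly to $f$ as $F$ increases, by the uniform continuity of $f$. Since $E_{t(z\cap F)}=E_{t(z)}$ for large $F$, the evaluation at $z$ maps $A(E)$ onto $E_{t(z)}$. The algebra $C(Z)$ is central in $A(E)$, and the projections in $C(Z)$ that vanish at $z$ generate the kernel of this evaluation as an ideal. Hence each irreducible representation factors through exactly one evaluation.

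Let $E$ be simple. Then every $E_c$ is a finite direct sum of simple algebras, whose units are the $e_r$ with $r\in R_c$. So the primitive ideals of $A(E)$ are listed without repetition by
\[
 P_{(z,r)}:=\{f\in A(E)\mid e_rf(z)=0\},\qquad (z,r)\in X.
\]
An ideal of $A(E)$ is generated by its intersections with the $A_F$, and hence by the projections $\chi_{U(F,s)}\otimes e_r$, $r\in R_{t(s)}$, that it contains. Such a projection lies outside $P_x$ exactly when $x\in U(F,s,r)$. Thus $x\mapsto P_x$ is a homeomorphism.

Suppose also that $V\notin\Delta$. Then $t(s)\notin\Delta$ for some finite $s$, so $E$ is a summand of some $A_F$. The set $\{z\mid t(z)\notin\Delta\}$ is dense in $Z$. A central element of $A(E)$ takes scalar values on this set, and therefore everywhere. So the centre of $A(E)$ is $C(Z)$, and the last assertion follows from the Dauns--Hofmann theorem.
\end{proof}

\begin{prop} \label{P:Force}
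Suppose that $D$ lies over $X$ by means of $\Psi$. Then $\Sy$ has a model in a unital $C^*$-algebra $G$ such that $C(Z,G)$ is a subquotient of $D$. Moreover, $G$ is a subquotient of $D/\Psi(X\setminus\phi^{-1}(z))$ for some $z\in Z$ with $t(z)=V$.
\end{prop}

\begin{proof}
We begin by showing that $D$ has continuous norm functions on $Z$. For $a\in D$ and a closed set $Y\subseteq X$, put $\|a\|_Y:=\|a+\Psi(X\setminus Y)\|$. Since $\Psi$ preserves infima, $\|a\|_Y=\sup_i\|a\|_{Y_i}$ whenever $Y$ is the closure of a union of closed sets $Y_i$. Since $\Psi$ preserves suprema, $\|a\|_Y=\inf_i\|a\|_{Y_i}$ whenever $Y$ is the intersection of a downward directed family of closed sets $Y_i$. Points of $X$ are closed, and we write $\|a\|_x$ for $\|a\|_{\{x\}}$. If $Y$ is the closure of $\{x\mid\|a\|_x\leq\mu\}$, where $\mu\geq0$, then the first formula gives $\|a\|_Y\leq\mu$. Hence $x\mapsto\|a\|_x$ is lower semicontinuous. Define
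\[
 N(a,z):=\|a\|_{\phi^{-1}(z)}=\max\{\|a\|_x\mid x\in\phi^{-1}(z)\}.
\]
This is a $C^*$-seminorm in $a$. It is lower semicontinuous in $z$ because $\phi$ is open. It is also upper semicontinuous, because
\[
 N(a,z)=\inf_U\|a\|_{\phi^{-1}(U)}=\inf_U\,\sup_{z'\in U}N(a,z'),
\]
where $U$ runs over the clopen neighbourhoods of $z$.

By the Stone--Weierstrass theorem, a continuous function on $Z$ depends on countably many coordinates. So for each $C^*$-subalgebra $D'$ of $D$ of density at most $\kappa$ there is a set $T\subseteq\Omega$ with $|T|\leq\kappa$ such that
\[
 N(a,z)=N(a,z')\quad\text{whenever $a\in D'$ and $z\cap T=z'\cap T$.}
\]
We call such a set a support for $D'$.

Let $x_0$ be the only point of $\phi^{-1}(\{\mset\})$. As $\Psi$ is injective, $\Psi(X\setminus\{x_0\})\neq D$, so we can fix a positive $d\in D$ with $\|d\|_{x_0}=1$. For $\alpha=(v,\xi)\in\Omega$ and $i=0,1$ put
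\[
 Y_{\alpha,i}:=\{(z,r)\in X\mid \alpha\in z,\ r\neq*,\ r(v)=i\}.
\]
This set is closed: if $(z,r)$ is outside it, then so is all of $U(F,z\cap F,r)$ for large $F$ containing $\alpha$. The sets $Y_{\alpha,0}$ and $Y_{\alpha,1}$ are disjoint, so $\Psi(X\setminus Y_{\alpha,0})+\Psi(X\setminus Y_{\alpha,1})=D$. Choose a self-adjoint $a_\alpha$ in the first ideal such that $d-a_\alpha$ is in the second. Then
\begin{equation} \label{E:1}
 \|a_\alpha-r(v)d\|_{(z,r)}=0\quad\text{whenever $\alpha=(v,\xi)\in z$, $t(z)\in\Delta$ and $r\in R_{t(z)}$.}
\end{equation}

Now we select the point $z$. Let $D_0$ be the $C^*$-algebra generated by $d$ and the elements $a_{(v,n)}$ with $v\in V$ and $n<\omega$. Let $T_0$ be a support for $D_0$, and for $\alpha\in\Omega$ let $T_\alpha$ be a support for $C^*(D_0,a_\alpha)$. Choose $\gamma<\kappa^{++}$ with $\gamma\geq\omega$ and $T_0\subseteq V\times\gamma$. Apply Lemma \ref{L:Free} to
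\[
 g(\xi):=\{\eta\mid (w,\eta)\in T_{(v,\xi)}\ \text{for some}\ v,w\in V\}.
\]
Pick distinct ordinals $\xi_v\in\Lambda$, $v\in V$, and put $\alpha(v):=(v,\xi_v)$ and $z:=\{\alpha(v)\mid v\in V\}$. Then $t(z)=V$ and
\begin{equation} \label{E:2}
 z\cap T_0=\mset,\qquad z\cap T_{\alpha(v)}\subseteq\{\alpha(v)\}\quad(v\in V).
\end{equation}

Let $c\in\Delta$, and let $Q$ be a non-commutative polynomial in $1+|c|$ variables with no constant term. We claim that
\begin{equation} \label{E:3}
 N\bigl(Q(d,(a_{\alpha(v)})_{v\in c}),z\bigr)=\max_{r\in R_c}\bigl\|Q(d,(r(v)d)_{v\in c})\bigr\|_{x_0}.
\end{equation}
For $n<\omega$ put $s_n:=c\times\{n\}$ and $z_n:=z\cup s_n$. Let $v\in c$. By (\ref{E:2}), the sets $z_n$ and $s_n\cup\{\alpha(v)\}$ have the same intersection with $T_{\alpha(v)}$. The second set contains both $\alpha(v)$ and $(v,n)$, and $t(s_n\cup\{\alpha(v)\})=c$. So (\ref{E:1}) gives
\[
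 N(a_{\alpha(v)}-a_{(v,n)},z_n)=N\bigl(a_{\alpha(v)}-a_{(v,n)},s_n\cup\{\alpha(v)\}\bigr)=0.
\]
Using in turn this equality, the equality $z_n\cap T_0=s_n\cap T_0$, and (\ref{E:1}), we obtain
\begin{equation} \label{E:4}
\begin{split}
 N\bigl(Q(d,(a_{\alpha(v)})_{v\in c}),z_n\bigr)&=N\bigl(Q(d,(a_{(v,n)})_{v\in c}),z_n\bigr)\\
 &=N\bigl(Q(d,(a_{(v,n)})_{v\in c}),s_n\bigr)\\
 &=\max_{r\in R_c}\bigl\|Q(d,(r(v)d)_{v\in c})\bigr\|_{(s_n,r)}.
\end{split}
\end{equation}
As $n\to\infty$ we have $z_n\to z$ and $s_n\to\mset$ in $Z$. The sets $\phi^{-1}(U(F,\mset))$ are a neighbourhood base at $x_0$, so $(s_n,r)\to x_0$ for every $r\in R_c$. Hence, for all $a\in D$,
\[
 \|a\|_{x_0}\leq\liminf_n\|a\|_{(s_n,r)}\leq\limsup_n\|a\|_{(s_n,r)}\leq\lim_nN(a,s_n)=\|a\|_{x_0}.
\]
Passing to the limit in (\ref{E:4}) now proves (\ref{E:3}).

The next step is to extract the model. Let $D_1$ be the $C^*$-algebra generated by $d$ and the $a_{\alpha(v)}$, $v\in V$. Let $D_2$ be its image in $D/\Psi(X\setminus\phi^{-1}(z))$, and let $h$ and $b_v$ be the images of $d$ and $a_{\alpha(v)}$. By (\ref{E:3}) we have $\|h\|=1$ and $hb_v=b_vh=b_v^2$, and also $b_vb_w=b_wb_v$ when $\{v,w\}\in\Delta$. In particular $h$ is a central positive contraction of $D_2$. Let $J$ be the closure of $\{b-hb\mid b\in D_2\}$. This is an ideal of $D_2$, and $h^mb\to0$ as $m\to\infty$ for each $b\in J$. In $G:=D_2/J$ the image of $h$ is a unit and the images $e_v$ of the $b_v$ are projections. For $c\in\Delta$ and $r\in\{0,1\}^c$, the projection $e_r$ is the image of
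\[
 b_r:=h\prod_{r(v)=1}b_v\prod_{r(v)=0}(h-b_v).
\]
If $r\notin R_c$ then $b_r=0$ by (\ref{E:3}). If $r\in R_c$ then (\ref{E:3}) gives
\[
 \|h^mb_r\|=\|d^{\,m+1+|c|}\|_{x_0}=1
\]
for all $m$, so $b_r\notin J$. Thus $\{e_v\}$ is a model of $\Sy$ in $G$.

It remains to show that $C(Z,G)$ is a subquotient of $D$. Let $T$ be a support for $D_1$, and put $Z':=\{z'\in Z\mid z'\cap T=z\cap T\}$. Since $|\Omega\setminus T|=|\Omega|$, the space $Z'$ is homeomorphic to $Z$. For a clopen set $U\subseteq Z$ we have
\[
 D=\Psi(\phi^{-1}(U))\oplus\Psi(\phi^{-1}(Z\setminus U)).
\]
Let $p_U$ be the central projection in the multiplier algebra that corresponds to the first summand. The map $U\mapsto p_U$ is a Boolean homomorphism. So the sums $y=\sum_ip_{U_i}a_i$, where $\{U_i\}$ is a finite clopen partition of $Z$ and $a_i\in D_1$, form a $*$-subalgebra of $D$. Assign to such a sum the function on $Z'$ whose value on $U_i\cap Z'$ is the image of $a_i$ in $D_2$. At $z'\in U_i\cap Z'$ this value has norm
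\[
 N(a_i,z)=N(a_i,z')=N(y,z')\leq\|y\|.
\]
Therefore the assignment is a well defined contractive $*$-homomorphism. Its range consists of all locally constant functions from $Z'$ to $D_2$, so it extends to a map of a $C^*$-subalgebra of $D$ onto $C(Z',D_2)$. The latter algebra has $C(Z',G)\cong C(Z,G)$ as a quotient.
\end{proof}

Any non-empty set $V$ of projections in a non-zero unital $C^*$-algebra gives a constraint system $\Sy(V)$, as follows. A subset $c$ of $V$ belongs to $\Delta$ if the $C^*$-algebra generated by $c\cup\{1\}$ has dimension at most three. This algebra is then commutative, and $|c|\leq8$. The set $R_c$ consists of the restrictions to $c$ of its characters, so $|R_c|\leq3$. Clearly $V$ is itself a model of $\Sy(V)$. For any model $\{e_p\}$ and any $c\in\Delta$, the map $p\mapsto e_p$ on $c$ extends to an isomorphism of the unital $C^*$-algebras generated. Hence $e_p\neq0$ if $p\neq0$, $e_1=1$ if $1\in V$, and $e_{p+q}=e_p+e_q$ if $p$, $q$ and $p+q$ all lie in $V$.

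We shall use the Mackey--Gleason theorem of Bunce and Wright \cite[Theorem A]{BW1}, \cite{BW2}: if $M$ is a von Neumann algebra with no summand of type $\mathrm{I}_2$, then every bounded map from the projections of $M$ to a Banach space that is additive on orthogonal pairs extends to a bounded linear map on $M$. The idea of obtaining Jordan homomorphisms from this theorem is also theirs \cite{BW3}. The point of the next proposition is that only $\kappa$ projections are needed.

\begin{prop} \label{P:Jordan}
Let $\kappa$ be infinite, let $H$ be an infinite dimensional Hilbert space, and let $B_1$ be a $C^*$-subalgebra of $B(H)$ of density at most $\kappa$. There is an infinite set $V$ of at most $\kappa$ projections on $H$ with the following property: if $\Sy(V)$ has a model in $G$, then there is an injective Jordan $*$-homomorphism from $B_1$ into $G$.
\end{prop}

\begin{proof}
Let $\mathcal{P}$ be the set of all projections on $H$. For $W\subseteq\mathcal{P}$ with $1\in W$, let $\Un(W)$ be the universal unital $C^*$-algebra generated by projections $[p]$, $p\in W$, subject to $[1]=1$ and to $[p+q]=[p]+[q]$ whenever $p,q,p+q\in W$. By the theorem just quoted there is a bounded linear map $\Theta:B(H)\to\Un(\mathcal{P})$ with $\Theta(p)=[p]$. It takes orthogonal projections to orthogonal projections. By the spectral theorem it is therefore contractive on self-adjoint operators. Thus, for any $p_1,\dots,p_m\in\mathcal{P}$ and real $\mu_1,\dots,\mu_m$, the inequality
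\begin{equation} \label{E:5}
 \Bigl\|\sum_i\mu_i[p_i]\Bigr\|_{\Un(W)}\leq\Bigl\|\sum_i\mu_ip_i\Bigr\|
\end{equation}
holds with $W=\mathcal{P}$. By its universal property, $\Un(\mathcal{P})$ is the inductive limit of the algebras $\Un(W)$ with $W$ finite. The left side of (\ref{E:5}) does not increase when $W$ is enlarged, and its value for $\mathcal{P}$ is the infimum of its values for the finite sets $W$ containing $1,p_1,\dots,p_m$. Consequently (\ref{E:5}) holds for some countable $W$, depending on the $p_i$ and $\mu_i$, and for every larger $W$.

Start with a countably infinite set $V_0\subseteq\mathcal{P}$ containing $1$. Choose sets $V_0\subseteq V_1\subseteq\cdots\subseteq\mathcal{P}$ of cardinality at most $\kappa$ such that:
\begin{itemize}
 \item[(a)] every self-adjoint element of $C^*(B_1\cup V_n)$ is a norm limit of real linear combinations of mutually orthogonal members of $V_{n+1}$;
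 \item[(b)] (\ref{E:5}) holds with $W=V_{n+1}$ whenever the $p_i$ lie in $V_n$ and the $\mu_i$ are rational.
\end{itemize}
For (a) one applies the spectral theorem to a dense set of at most $\kappa$ self-adjoint elements. Put $V:=\bigcup_nV_n$. Then $C^*(V)$ contains $B_1$. The set $L$ of real linear combinations of mutually orthogonal members of $V$ is dense in the self-adjoint part of $C^*(V)$.

Let $\{e_p\}$ be a model of $\Sy(V)$ in $G$. For each $n$ there is a $*$-homomorphism $\Un(V_n)\to G$ sending $[p]$ to $e_p$. By (b), $\|\sum_i\mu_ie_{p_i}\|\leq\|\sum_i\mu_ip_i\|$ for all $p_i\in V$ and all rational $\mu_i$, and hence for all real $\mu_i$. So $p\mapsto e_p$ extends to a real linear contraction $\theta$ between the self-adjoint parts of $C^*(V)$ and $G$. If $p,q\in V$ are orthogonal then $\|e_p+e_q\|\leq1$, whence $e_pe_q=0$. Also $e_p\neq0$ when $p\neq0$. It follows that $\|\theta(a)\|=\|a\|$ and $\theta(a^2)=\theta(a)^2$ for $a\in L$, and by continuity for all self-adjoint $a\in C^*(V)$. The complex linear extension of $\theta$, restricted to $B_1$, is the required map.
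\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $C^*(\Fr_\kappa)$ be the full $C^*$-algebra of the free group of rank $\kappa$. Represent it faithfully and unitally on a Hilbert space $H$ of dimension $\kappa$, and put $B_1:=C^*(\Fr_\kappa)+K(H)$. This algebra has density $\kappa$. Let $V$ be given by Proposition \ref{P:Jordan} and put $X:=X_\kappa(\Sy(V))$. The topological properties of $X$ were checked in Section \ref{S:I}.

Let $B$ have density at most $\kappa$, and let $\tilde B$ be its unitization. By Lemma \ref{L:Simple}, $C^*(V)\otimes_{\min}\tilde B$ embeds unitally in a simple $C^*$-algebra $E$ of real rank zero and density at most $\kappa$. Then $E$ contains both $B$ and a model of $\Sy(V)$. Put $A:=A(E)$. Each $A_F$ is a finite direct sum of copies of $\mathbb{C}$ and $E$, so $A$ has real rank zero. It has density $\kappa^{++}$ because $C(Z)\subseteq A\subseteq C(Z,E)$. Since $V$ is infinite, $V\notin\Delta$. Proposition \ref{P:Build} and the bound $|R_c|\leq3$ now give (i) and (ii).

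To prove (iii), let $D$ lie over $X$ and let $G$ be given by Proposition \ref{P:Force}. By the choice of $V$ there is an injective Jordan $*$-homomorphism $\theta:B_1\to G$. Let $G_0$ be the $C^*$-algebra generated by its range, faithfully represented on a Hilbert space. By St{\o}rmer's theorem \cite[Theorem 3.3]{St}, the weak closure of $G_0$ contains a central projection $p$ such that $p\theta(\cdot)$ is a $*$-homomorphism and $(1-p)\theta(\cdot)$ is a $*$-antihomomorphism. The ranges of these two maps are $C^*$-algebras, so they equal $pG_0$ and $(1-p)G_0$, which are quotients of $G_0$. Their kernels have zero intersection, while every non-zero ideal of $B_1$ contains $K(H)$. Hence one of the two maps is injective, and either $B_1$ or its opposite algebra is a quotient of $G_0$.

Inversion in the group shows that $C^*(\Fr_\kappa)$ is isomorphic to its own opposite. So in either case $C^*(\Fr_\kappa)$ is a subquotient of $G$. The algebra $E$ is generated by at most $\kappa$ unitaries, so it is a quotient of $C^*(\Fr_\kappa)$ and hence a subquotient of $G$. Therefore $C(Z,E)$ is a subquotient of $C(Z,G)$, which is a subquotient of $D$. Since $A\subseteq C(Z,E)$, the proof is complete.
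\end{proof}

\begin{cor} \label{C:Exact}
\begin{itemize}
 \item[(i)] There is a unital $C^*$-algebra of density $\aleph_2$ whose ideal lattice is not isomorphic to that of any exact $C^*$-algebra. In particular, its primitive ideal space is not that of any nuclear $C^*$-algebra.
 \item[(ii)] Let $\kappa$ be infinite and $\lambda\geq\kappa^{++}$. If $\Pm(D)$ is homeomorphic to $\Pm(C^*(\Fr_\lambda))$, then every $C^*$-algebra of density at most $\kappa$ is a subquotient of $D$, and $D$ is not exact.
\end{itemize}
\end{cor}

\begin{proof}
Exactness passes to $C^*$-subalgebras and, by a theorem of Kirchberg \cite{K}, to quotients. The algebra $C^*(\Fr_2)$ is not exact \cite{Wa}. So (i) follows from Theorem \ref{T:Main} with $\kappa=\aleph_0$ and $B=C^*(\Fr_2)$. For (ii), each algebra $A$ in the theorem is a quotient of $C^*(\Fr_\lambda)$. Hence $X$ is homeomorphic to a closed subset of $\Pm(D)$, and the theorem applies to the corresponding quotient of $D$.
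\end{proof}

\section{Nuclear and postliminal realizations} \label{S:Real}

We now determine which kinds of $C^*$-algebra can realize the space of a given constraint system. Here an AF algebra is the closure of a directed union of finite dimensional $C^*$-algebras, and need not be separable.

\begin{thm} \label{T:Eq}
Let $\Sy$ be a constraint system with at most countably many variables, and let $X=X_{\aleph_0}(\Sy)$. Within each of the following items the conditions are equivalent:
\begin{itemize}
 \item[(i)] $\Sy$ has a model; $X$ is the primitive ideal space of a $C^*$-algebra.
 \item[(ii)] $\Sy$ has a model in an exact $C^*$-algebra; $X$ is the primitive ideal space of a nuclear $C^*$-algebra; $X$ is the primitive ideal space of an exact $C^*$-algebra.
 \item[(iii)] $\Sy$ has a model in a finite dimensional $C^*$-algebra; $X$ is the primitive ideal space of a subhomogeneous AF algebra; $X$ is the primitive ideal space of a postliminal $C^*$-algebra.
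 \item[(iv)] $\Sy$ has a model in a commutative $C^*$-algebra; $X$ is an open continuous image of a compact Hausdorff space; some commutative $C^*$-algebra lies over $X$.
\end{itemize}
\end{thm}

\begin{proof}
In (ii), (iii) and (iv) the second condition clearly implies the third. So in every item it suffices to show that the first condition implies the second and that the last implies the first.

(i). A model generates a separable unital $C^*$-algebra, so Lemma \ref{L:Simple} and Proposition \ref{P:Build} give a realization of $X$. The converse is Proposition \ref{P:Force}.

(ii). A separable unital exact $C^*$-algebra embeds unitally in the Cuntz algebra $\mathcal{O}_2$ \cite{KP}. So an exact model gives a model in $\mathcal{O}_2$. The algebra $A(\mathcal{O}_2)$ has primitive ideal space $X$, and it is nuclear because each $A_F$ is. Conversely, if $D$ is exact then so is the algebra $G$ of Proposition \ref{P:Force}.

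(iii). A finite dimensional model gives a model in some $M_n$, and $A(M_n)$ is a subhomogeneous AF algebra with primitive ideal space $X$. Conversely, let $D$ be postliminal with $\Pm(D)=X$. If $V\in\Delta$, the coordinate functions on $R_V$ are a finite dimensional model. If $V\notin\Delta$, take $G$ and $z$ from Proposition \ref{P:Force}. Then $\phi^{-1}(z)$ is a single closed point. The corresponding quotient of $D$ is simple and postliminal, hence isomorphic to some $K(H)$. Every $C^*$-subalgebra of $K(H)$ is a $c_0$-direct sum of elementary algebras, so the unital subquotient $G$ is finite dimensional.

(iv). Suppose that $\Sy$ has a model in a commutative algebra $E$, and let $P$ be the spectrum of the unital commutative algebra $A(E)$. By Proposition \ref{P:Build}, $P$ consists of the pairs $(z,\rho)$ in which $\rho$ is a character of $E_{t(z)}$. Define $\pi:P\to X$ by $\pi(z,\rho):=(z,r)$, where $r$ is the unique member of $R_{t(z)}$ with $\rho(e_r)=1$. This map is onto. Since each ideal of $A(E)$ is generated by its intersections with the $A_F$, a base for $P$ is given by the sets
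\[
 O(F,s,f):=\{(z,\rho)\mid z\in U(F,s),\ \rho(f)\neq0\},
\]
where either $t(s)\in\Delta$ and $f=e_r$ with $r\in R_{t(s)}$, or $t(s)\notin\Delta$ and $0\neq f\in E$. The image of such a set is $U(F,s,r)$ in the first case and $U(F,s,*)$ in the second. So $\pi$ is open. It is continuous because
\[
 \pi^{-1}(U(F,s,r))=O(F,s,e_r)\cup\{(z,\rho)\mid z\in U(F,s),\ t(z)\notin\Delta\}
\]
and $\{z\mid t(z)\notin\Delta\}$ is open in $Z$. Conversely, if a commutative algebra lies over $X$, then the algebra $G$ of Proposition \ref{P:Force} is commutative.
\end{proof}

\begin{rems}
\begin{enumerate}
 \item By the Kochen--Specker theorem \cite{KS}, there is a finite set $V$ of rank one projections in $M_3$ on which no $\{0,1\}$-valued function takes the value $1$ exactly once in each orthogonal triple. A character of a commutative model of $\Sy(V)$ would give such a function. So $A(M_3)$ is a unital AF algebra of density $\aleph_2$, with irreducible representations of dimensions one and three only, and no commutative $C^*$-algebra lies over its primitive ideal space. Thus the characterization in \cite{HK} does not extend to non-separable nuclear algebras, even if arbitrary locally compact Hausdorff spaces are allowed in place of Polish ones.
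 \item Kirchberg and R{\o}rdam \cite[Theorem 6.11]{KR} proved that $A\otimes\mathcal{O}_2$ has a regular commutative subalgebra whenever $A$ is separable and nuclear. Such a subalgebra lies over $\Pm(A)$; see \cite[Definition 1.2]{HK} and the discussion following it. The preceding example shows that separability cannot be omitted from their theorem.
 \item The four items of Theorem \ref{T:Eq} describe four different classes of spaces. The system used for Corollary \ref{C:Exact}(i) satisfies (i) but not (ii). The Kochen--Specker system satisfies (iii) but not (iv). If $V$ is an infinite sequence of non-zero mutually orthogonal projections, then $\Sy(V)$ satisfies (iv) but not (iii).
\end{enumerate}
\end{rems}

A constraint system with finitely many variables is a finite object. Its space is always compact, locally compact and sober, so these familiar conditions do not distinguish the realizable spaces from the others. In fact no effective condition does.

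\begin{prop} \label{P:Undecidable}
There is no algorithm that decides, for a finite constraint system $\Sy$, whether $X_{\aleph_0}(\Sy)$ is the primitive ideal space of a $C^*$-algebra.
\end{prop}

\begin{proof}
Consider a finite system of linear equations over $\mathbb{Z}/2\mathbb{Z}$ in unknowns $x_v$, $v\in V$. An operator solution is a family of projections $e_v$ on a non-zero Hilbert space such that, for each equation $\sum_{v\in c}x_v=\varepsilon$, the operators $1-2e_v$, $v\in c$, commute and have product $(-1)^\varepsilon$. Slofstra proved that the existence of an operator solution is undecidable \cite[Theorem 2.3 and Corollary 3.3]{Sl}.

Let $\Delta$ consist of all subsets of the sets $c$ occurring in the equations, together with all sets having at most one element. One can list the finitely many constraint systems on $(V,\Delta)$ in which, for each equation, every member of the corresponding $R_c$ satisfies that equation. A model of one of them is an operator solution. Conversely, an operator solution is a model of the listed system given by $R_c:=\{r\mid e_r\neq0\}$. By Theorem \ref{T:Eq}(i), an algorithm as in the statement would therefore decide the existence of an operator solution.
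\end{proof}

We end by returning to separable algebras. After tensoring with $\mathcal{O}_2$ and the compact operators, the construction of Harnisch and Kirchberg is functorial up to unitary homotopy \cite[Section 1]{HK}. No construction that applies to all separable $C^*$-algebras can be strictly functorial.

\begin{prop} \label{P:Functor}
There is no functor $\Phi$, from separable unital $C^*$-algebras and unital embeddings to exact $C^*$-algebras and $*$-homomorphisms, that admits lattice isomorphisms $\iota_B:\Id(B)\to\Id(\Phi(B))$ satisfying
\[
 \iota_B(f^{-1}(J))=\Phi(f)^{-1}(\iota_{B'}(J))
\]
for all unital embeddings $f:B\to B'$ and all $J\in\Id(B')$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ exists, and let $A=A(E)$ be the algebra of Corollary \ref{C:Exact}(i). Here $E$ is separable, so each $A_F$ is separable. Taking $J=0$ shows that the connecting maps of the inductive system $\{\Phi(A_F)\}$ are injective. Its limit $D$ is therefore exact. The ideal lattice of an inductive limit with injective connecting maps is the inverse limit of the ideal lattices under the inverse image maps. Hence $\Id(D)\cong\Id(A)$, contrary to Corollary \ref{C:Exact}(i).
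\end{proof}

\end{document}
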